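\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

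\title{Periodic solutions without collisions\\ for the perturbed Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the system
\[
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\R^d,
\]
has infinitely many $T$-periodic solutions \emph{without collisions}, for every $d\ge3$ and every $T$-periodic $p$ of class $H^1$. No smallness, symmetry or non-degeneracy is required of $p$. Earlier results of this generality give generalized solutions, which may hit the singularity.

The restriction on the dimension is optimal. In the plane the conclusion holds for generic $p$, but a small non-zero constant force admits exactly one collisionless $T$-periodic solution.
\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 70F05, 70F16, 34C25, 34C29.}

\section{Introduction}

This paper concerns the $T$-periodic solutions of
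\begin{equation}\label{eq:kepler}
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\R^d,
\end{equation}
where $p$ is a given $T$-periodic force. Two notions of solution are in use.

\begin{definition}
A \emph{classical solution} is a $C^2$ function $x\colon\R\to\R^d\setminus\{0\}$ satisfying \eqref{eq:kepler}. A \emph{generalized solution} \cite{BOZ} is a continuous function $x\colon\R\to\R^d$ which has a discrete set of zeros (the collisions), solves \eqref{eq:kepler} away from them, and is such that $x/|x|$ and $\frac12|\dot x|^2-1/|x|$ extend continuously to $\R$.
\end{definition}

The existence theory for generalized solutions is by now rather complete. After the works \cite{Or} on the line, \cite{BOZ} for small forces and \cite{BDP} in the plane, Barutello, Ortega and Verzini \cite[Theorems 5.1 and 6.1]{BOV} obtained infinitely many generalized $T$-periodic solutions for $d=2,3$ and every $p\in C^1$. Zhao \cite{Zh} then treated all dimensions and all smooth forces $\nabla_xU(t,x)$, finding solutions that accumulate at the origin. These theorems do not say whether any of the solutions avoids the singularity.

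Classical solutions have been found under additional hypotheses. These include symmetries of the perturbation \cite{AC,ST}, a small parameter together with a non-degeneracy condition or a special form of the force \cite{BO,FTT}, and a large parameter \cite{AHOU}; see the introduction of \cite{BDP} for an account. To our knowledge, not even one classical $T$-periodic solution was known to exist for arbitrary $p$, in any dimension.

Our aim is to remove the collisions. We show that
\begin{quote}
\emph{equation \eqref{eq:kepler} has infinitely many classical $T$-periodic solutions for every $T$-periodic $p\in C^1$ if and only if $d\ge3$.}
\end{quote}
For $d\ge3$ it is enough that $p\in H^1$, and the solutions are close to small Keplerian ellipses with eccentricity bounded away from $1$ (Theorem \ref{thm:main}). In particular, the three-dimensional theorem of \cite{BOV} holds with ``classical'' in place of ``generalized''. For $d=1$ there is at most one classical periodic solution, see \cite{Or}. For $d=2$ we prove that there are infinitely many for generic $p$, and exactly one for certain $p$ (Theorem \ref{thm:plane}).

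The idea is the following. The Keplerian motions of period $T/n$, rectilinear ones included, form a closed manifold $\Vcal$. For large $n$ the periodic problem is governed by a function on $\Vcal$. Topology alone does not tell where its critical points lie, so we compute its first non-trivial term in powers of $\eps=n^{-1/3}$. The dynamics averaged to first order is a rotation of $\R^{d+1}$, whose effect after one period may vanish. However, at order $\eps^5$ there is a contribution of the matrix $\int_0^Tpp^{\top}dt$, which is zero only if $p\equiv0$. Hence there are only five cases to consider, each with an explicit limit function. When $d\ge3$, each limit function has a maximum or a minimax level which is free of collisions.

Section \ref{sec:averaging} derives the averaged Hamiltonian. We use the Ligon--Schaaf coordinates \cite{LS,HL} and averaging on the manifold of Keplerian orbits, in the spirit of Moser \cite{Mo}. The first two averaged terms are classical counterparts of the linear and quadratic Stark effects in hydrogen, see Pauli \cite{Pa} and Solov'ev \cite{So}. Section \ref{sec:reduction} reduces the periodic problem to finite dimension, by a device going back to Birkhoff and Lewis \cite{BL} (see also \cite{We}). Working near the origin to gain a small parameter is also the starting point of \cite{Zh}. Sections \ref{sec:space} and \ref{sec:plane} deal with $d\ge3$ and $d=2$ respectively.

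Two questions are left open. We do not know whether one classical $T$-periodic solution always exists in the plane. Moreover, we treat the nonlinear forces of \cite{Zh} only when their average at the origin is not zero (Corollary \ref{cor:U}).

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item $\R^{d+1}=\R\bn\oplus\R^d$, with $\bn$ a unit vector, and $a=a_0\bn+\hat a$ for $a\in\R^{d+1}$.
\item $\scalar{\cdot}{\cdot}$ is the real scalar product, also in $\C^{d+1}$, and $M[u]=\scalar{Mu}{u}$.
\item The symplectic form is $\omega(\alpha,\beta)=\scalar{i\alpha}{\beta}$ on $\C^{d+1}$, and $dx\wedge dy$ on $\R^d\times\R^d$.
\item Hamiltonian fields and brackets are defined by $\omega(X_f,\cdot)=df$ and $\{f,g\}=df[X_g]$.
\item $m(t)=1+|\dot p(t)|$, and $C$ denotes positive constants independent of $n$.
\end{itemize}

\section{Derivation of the averaged Hamiltonian}\label{sec:averaging}

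In this section and in the next one, $d\ge2$, $T=2\pi$ and $p\in H^1(\R/2\pi\Z;\R^d)$. Other periods are reduced to this one by the scaling $x(t)\mapsto\lambda^{2/3}x(t/\lambda)$.

\subsection{Keplerian motions as orthonormal frames}

Let
\[
\Vcal=\{a+ib:\ a,b\in\R^{d+1}\text{ orthonormal}\},\qquad
\Ncal=\{\sqrt I\,\sigma:\ I>0,\ \sigma\in\Vcal\}.
\]
The cone $\Ncal=\{z\ne0:\sum_jz_j^2=0\}$ is a complex submanifold of $\C^{d+1}$, hence a symplectic one. On it, $I=|z|^2/2$, $\omega=-d(I\scalar{b}{da})$ and $X_I(z)=-iz$. We denote the average along the flow of $I$ by
\[
\bar f(z)=\frac1{2\pi}\int_0^{2\pi}f(\ee^{-is}z)\,ds .
\]
If $B$ is a real skew-symmetric matrix, the function $\mu_B=I\scalar{b}{Ba}$ commutes with $I$ and $X_{\mu_B}(z)=Bz$. For $q\in\R^d$ we set
\[
B_q=\bn q^{\top}-q\bn^{\top},\qquad \mu_q=\mu_{B_q}=I\scalar{q}{\be},\qquad\text{where }\be=b_0\hat a-a_0\hat b .
\]
Let $e=|\be|=(a_0^2+b_0^2)^{1/2}\in[0,1]$ and $\ell=\sqrt{1-e^2}$. Every $\sigma\in\Vcal$ can be written as
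\begin{equation}\label{eq:elements}
\sigma=\ee^{-i\theta}\big(u+i(\ell v+e\bn)\big),\qquad u,v\in\R^d\text{ orthonormal},
\end{equation}
and then $\be=eu$. On $\Ncal^*=\Ncal\cap\{e<1\}$ we define $\psi$ by $\psi-e\sin\psi=\theta$, and
\begin{equation}\label{eq:xy}
x=I^2\big((\cos\psi-e)u+\ell\sin\psi\,v\big),\qquad
y=\frac{-\sin\psi\,u+\ell\cos\psi\,v}{I(1-e\cos\psi)} .
\end{equation}
These are the position and the velocity on a Keplerian ellipse with eccentricity $e$, major semi-axis $I^2$ and mean anomaly $\theta$. The set $\{e=1\}$ represents the collision orbits. The next result is due to Ligon and Schaaf \cite{LS,HL}; we check it in our conventions.

\begin{lemma}
Formulas \eqref{eq:xy} define a symplectic diffeomorphism from $\Ncal^*$ onto the set of states with negative energy and non-zero angular momentum. The energy is $h=-1/(2I^2)$, the Runge--Lenz vector $(|y|^2-|x|^{-1})x-\scalar{x}{y}y$ equals $\be$, and $\bar x=-\frac32I^2\be$.
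\end{lemma}

\begin{proof}
Bijectivity and the last three facts are standard properties of the orbital elements. Since $\scalar xy=Ie\sin\psi$, the inverse map is given by
\[
\sigma=\ee^{i\scalar xy/I}\Big[\frac{x}{I^2}+\be+\frac{\scalar xy}{I}\bn+i\Big(\frac{|x|y}{I}+\Big(1-\frac{|x|}{I^2}\Big)\bn\Big)\Big],
\]
so it is smooth. For $0<e<1$, differentiation of \eqref{eq:elements} and \eqref{eq:xy} gives
\[
\scalar{y}{dx}-2\,d\scalar xy=I\big(d\theta+\ell\scalar{v}{du}\big)=I\scalar{b}{da}.
\]
Thus the inverse map is symplectic on a dense set, hence everywhere, and in particular it is a local diffeomorphism.
\end{proof}

\subsection{The normal form near the origin}

Given $n\in\N$, let $\eps=n^{-1/3}$. After the substitution $z\mapsto\sqrt\eps\,z$, equation \eqref{eq:kepler} becomes the Hamiltonian system on $\Ncal^*$ associated to
\[
H=nh-\eps\scalar{p(t)}{x}.
\]
Every solution $z(t)$ of this system produces the collisionless solution $\eps^2x(z(t))$ of \eqref{eq:kepler}.

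Let $w\colon\Ncal^*\to\R^d$ be the unique smooth function with $\{w,h\}=x-\bar x$ and $\bar w=0$. For $q\in\R^d$ define
\[
G_q=\tfrac12\big\{\scalar{q}{x+\bar x},\scalar{q}{w}\big\}.
\]

\begin{lemma}\label{lem:G}
For $I=1$, with the notation \eqref{eq:elements},
\[
\overline{G_q}=-\frac1{16}\Big[5|q|^2+9e^2\scalar qu^2+\ell^2\big(3|q|^2+21\scalar qu^2+21\scalar qv^2\big)\Big].
\]
\end{lemma}

For $d=3$ this is the classical limit of the effective Hamiltonian in \cite{So}. A direct proof is given in Appendix \ref{app:G}.

\begin{proposition}\label{prop:normal}
Let $\mathcal O$ be an open set with compact closure in $\Ncal^*$. For large $n$ there are symplectic maps $\phi_t\colon\mathcal O\to\Ncal^*$, $2\pi$-periodic in $t$ and $O(\eps^4)$-close to the identity, such that $z=\phi_t(\zeta)$ transforms $H$ into
\begin{equation}\label{eq:K}
K=nh+\tfrac32\eps I\mu_{p(t)}+P,\qquad P=\eps^4\scalar{\dot p(t)}{w}+\eps^5G_{p(t)}+\eps^8R,
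\end{equation}
where $\|R(t,\cdot)\|_{C^3(\mathcal O)}\le Cm(t)$.
\end{proposition}

\begin{proof}
Put $f=\scalar{p(t)}{x}$ and $W=\scalar{p(t)}{w}$. For frozen $t$, let $\phi_t^s$ be the flow of $-\eps^4W$, and let $\phi_t=\phi_t^1$. Since $\{h,W\}=\bar f-f$ and $n\eps^4=\eps$, Taylor's formula in $s$ gives, in every $C^j$ norm,
\[
\begin{split}
nh\circ\phi_t&=nh+\eps(f-\bar f)-\tfrac12\eps^5\{f-\bar f,W\}+O(\eps^9),\\
-\eps f\circ\phi_t&=-\eps f+\eps^5\{f,W\}+O(\eps^9).
\end{split}
\]
The dependence of $\phi_t$ on $t$ adds to the new Hamiltonian the term
\[
\eps^4\int_0^1\scalar{\dot p(t)}{w}\circ\phi_t^s\,ds=\eps^4\scalar{\dot p(t)}{w}+O(\eps^8|\dot p(t)|).
\]
We conclude by adding these identities, as $-\bar f=\frac32I\mu_{p(t)}$.
\end{proof}

The system associated to $K$ is understood in the Carath\'eodory sense, and its solutions depend in a $C^1$ way on the initial data. If $\zeta$ is one of them, then $\phi_t(\zeta(t))$ is absolutely continuous and solves a.e.\ the system of $H$. The latter has a continuous right-hand side, so it is solved in the usual sense.

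\section{Critical points of a reduced action and classical solutions}\label{sec:reduction}

The second term of $K$ generates rotations. To describe them, let $\Gamma_s(t)\in SO(d+1)$ solve
\[
\dot\Gamma_s=sB_{p(t)}\Gamma_s,\quad\Gamma_s(0)=\Id,\qquad\text{and write}\qquad\Gamma_s(2\pi)=\Id+\sum_{j\ge1}s^jC_j .
\]
We denote by $k$ the least $j\in\{1,2,3,4\}$ with $C_j\neq0$, and we set $k=5$ if there is none. Since $\Gamma_s$ is orthogonal, $C_k$ is skew-symmetric. The reflection $\bn\mapsto-\bn$ conjugates $\Gamma_s$ to $\Gamma_{-s}$, and therefore
\begin{equation}\label{eq:parity}
C_k=B_q\ \text{ for some }q\in\R^d\ \text{ if $k$ is odd},\qquad C_k\bn=0\ \text{ if $k$ is even}.
\end{equation}
For instance, with $Q(t)=\int_0^tp$,
\begin{equation}\label{eq:C12}
C_1=B_{Q(2\pi)},\qquad\text{and}\qquad C_2=\frac12\int_0^{2\pi}\big(Qp^{\top}-pQ^{\top}\big)\,dt\quad\text{if }C_1=0 .
\end{equation}
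The limit function of our problem is
\begin{equation}\label{eq:F}
F=\big(\tfrac32\big)^k\mu_{C_k}\quad\text{if }k\le4,\qquad
F=\big(\tfrac32\big)^5\mu_{C_5}+\int_0^{2\pi}\overline{G_{p(t)}}\,dt\quad\text{if }k=5 .
\end{equation}

When $k=5$ we must discard the values of $n$ which resonate too strongly with $p$. Let $c_j$ be the Fourier coefficients of $\dot p$, and let $\rho_n=\sum_{j\ne0}j^{-2}|c_{jn}|$. By the Minkowski and Bessel inequalities, $\sum_n\rho_n^2<\infty$. We define
\[
\N_p=\N\quad\text{if }k\le4,\qquad\N_p=\{n\in\N:\rho_n\le n^{-2/5}\}\quad\text{if }k=5 .
\]
At most $CN^{4/5}$ integers of $[1,N]$ lie outside $\N_p$, so $\N_p$ has density one. If $p\in C^2$, then $\rho_n\le C/n$ and $\N_p$ contains all large integers.

\begin{proposition}\label{prop:reduction}
Let $0<r<1$ and $\Vcal_r=\Vcal\cap\{e<r\}$. For large $n\in\N_p$ there is $\Phi_n\in C^1(\Vcal_r)$ with the following properties.
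\begin{enumerate}
\item $d\Phi_n\to d(F|_{\Vcal_r})$ uniformly on $\Vcal_r$, as $n\to\infty$ in $\N_p$.
\item If $\sigma$ is a critical point of $\Phi_n$, then \eqref{eq:kepler} has a classical $2\pi$-periodic solution $x_n$ with
\[
\big|n^{2/3}x_n(t)-x(\ee^{-int}\sigma)\big|\le Cn^{-1/3}\qquad\text{for every }t.
\]
\end{enumerate}
\end{proposition}

The proof occupies the next three lemmas. We fix $r'\in(r,1)$ and apply Proposition \ref{prop:normal} in $\mathcal O=\{\frac12<I<2,\ e<r'\}$. The equation to be solved is
\begin{equation}\label{eq:zeta}
\dot\zeta=-i\big(nI^{-3}+\tfrac32\eps\mu_{p(t)}\big)\zeta+\tfrac32\eps IB_{p(t)}\zeta+X_P(t,\zeta).
\end{equation}
We write $\zeta=\sqrt I\,\ee^{-int}\eta$, with $\eta\in\Vcal$ and $I=1+J/n$. All estimates are uniform with respect to $\sigma\in\Vcal_r$ and $t\in[0,2\pi]$.

\begin{lemma}\label{lem:twist}
For large $n$ there is $J_n\in C^1(\Vcal_r)$ such that the solution with $\eta(0)=\sigma$, $J(0)=J_n(\sigma)$ is defined on $[0,2\pi]$ and satisfies
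\[
|J(t)|\le C\eps,\qquad|\dot J(t)|+|\dot\eta(t)|\le C\eps m(t).
\]
Its endpoints $\zeta^0(\sigma)=\zeta(0)$ and $\zeta^1(\sigma)=\zeta(2\pi)$ are $O(\eps)$-close in $C^1$ to the inclusion $\Vcal_r\to\C^{d+1}$, and
\begin{equation}\label{eq:phase}
\omega(\zeta^1,\zeta^0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot J=n\{I,P\}$, $n\eps^4=\eps$ and $n(I^{-3}-1)=-3J+O(1/n)$. Hence, on $\Vcal_{r'}\times(-1,1)$,
\begin{equation}\label{eq:etaJ}
\dot\eta=3iJ\eta+O(\eps m(t)),\qquad\dot J=O(\eps m(t)),
\end{equation}
and the same bounds hold for the derivatives of the remainders with respect to $(\eta,J)$. By Gronwall's lemma, on $\Vcal_r\times[-\frac1{24},\frac1{24}]$ the time-$t$ map is well defined and $O(\eps)$-close in $C^1$ to $(\sigma,J)\mapsto(\ee^{3iJt}\sigma,J)$. In particular
\[
\omega(\eta(2\pi),\sigma)=-2\sin\big(6\pi J(0)\big)+O(\eps)\qquad\text{in }C^1 .
\]
By the implicit function theorem, this quantity vanishes on a graph $J(0)=J_n(\sigma)$ with $\|J_n\|_{C^1}=O(\eps)$. This proves \eqref{eq:phase}, and the other claims follow from \eqref{eq:etaJ}.
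\end{proof}

From now on $\zeta(t)$ is the solution given by Lemma \ref{lem:twist}. We consider its action
\[
\Scal_n(\sigma)=\int_0^{2\pi}\Big[\tfrac12\omega(\zeta,\dot\zeta)+K(t,\zeta)\Big]dt .
\]

\begin{lemma}\label{lem:action}
We have $d\Scal_n=\frac12\omega(\zeta^1-\zeta^0,d\zeta^0+d\zeta^1)$. For large $n$, $\zeta^1=\zeta^0$ at every critical point of $\Scal_n$.
\end{lemma}

\begin{proof}
Integration by parts and Hamilton's equations give $d\Scal_n=\frac12\omega(\zeta^1,d\zeta^1)-\frac12\omega(\zeta^0,d\zeta^0)$. Adding one half of the differential of \eqref{eq:phase}, we obtain the stated formula.

Let $\sigma$ be critical and $D=\zeta^1-\zeta^0$. Then $\omega(D,\cdot)$ vanishes on the range of $d\zeta^0+d\zeta^1$ and, by \eqref{eq:phase}, on $\zeta^0$. Lemma \ref{lem:twist} yields
\[
|\omega(D,\alpha)|\le C\eps|D||\alpha|\qquad\text{for every }\alpha\in T_\sigma\Vcal\oplus\R\sigma=T_\sigma\Ncal .
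\]
As $T_\sigma\Ncal$ is a complex subspace, the projection of $D$ on it is $O(\eps|D|)$. The same is true for the normal component, because $D$ is a chord of $\Ncal$ whose ends are $O(\eps)$-close to $\sigma$. Thus $|D|\le C\eps|D|$, and $D=0$.
\end{proof}

\begin{lemma}\label{lem:displacement}
There are uniformly bounded real functions $\beta_n$ such that, as $n\to\infty$ in $\N_p$,
\[
\zeta^1-\zeta^0=\eps^k\big[X_F(\sigma)+i\beta_n(\sigma)\sigma+o(1)\big].
\]
\end{lemma}

\begin{proof}
Along the solution, define $\vartheta(t)\in\R$ and $g(t)\in SO(d+1)$ by
\[
\dot\vartheta=n(I^{-3}-1)+\tfrac32\eps\mu_{p(t)},\quad\vartheta(0)=0,\qquad\quad
\dot g=\tfrac32\eps IB_{p(t)}g,\quad g(0)=\Id .
\]
Let $\Theta=\ee^{-i\vartheta}g$, $Z=\ee^{int}\zeta$ and $\xi=\Theta^{-1}Z$. By Lemma \ref{lem:twist},
\begin{equation}\label{eq:slow}
|\vartheta|+|\Theta-\Id|+|Z-\sigma|\le C\eps,\qquad|\dot\Theta|+|\dot Z|\le C\eps m(t).
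\end{equation}
For a function $f$, put $Y_f(s,z)=\ee^{is}X_f(\ee^{-is}z)$. This is the Hamiltonian field of $f(\ee^{-is}\,\cdot)$, so its mean with respect to $s$ is $X_{\bar f}(z)$. Equation \eqref{eq:zeta} becomes $\dot\xi=\Theta^{-1}Y_{P(t,\cdot)}(nt,Z)$, with $\xi(0)=\zeta^0$.

\textbf{Step 1: the variation of $\xi$.} By \eqref{eq:K}, $\xi(2\pi)-\zeta^0=\eps^4T_1+\eps^5T_2+O(\eps^8)$, where
\[
T_1=\sum_{l=1}^d\int_0^{2\pi}\dot p_l\,\Theta^{-1}Y_{w_l}(nt,Z)\,dt,\qquad
T_2=\int_0^{2\pi}\Theta^{-1}Y_{G_{p(t)}}(nt,Z)\,dt .
\]
We split
\[
\Theta(t)^{-1}Y_{w_l}(s,Z(t))=Y_{w_l}(s,\sigma)+\eps A_l(s,t).
\]
Both terms on the right have zero mean in $s$, because $\bar w=0$. The $j$-th Fourier coefficient of the first one is $O(j^{-2})$, so it contributes $O(\rho_n)$ to $T_1$. By \eqref{eq:slow}, $A_l$ satisfies the assumptions of Lemma \ref{lem:osc} in the appendix, so the second one contributes $o(\eps)$. Hence $T_1=o(1)$ in any case, while $T_1=O(\eps^{6/5})+o(\eps)=o(\eps)$ if $k=5$ and $n\in\N_p$. Again by \eqref{eq:slow} and Lemma \ref{lem:osc},
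\[
T_2=\int_0^{2\pi}Y_{G_{p(t)}}(nt,\sigma)\,dt+O(\eps)=\int_0^{2\pi}X_{\overline{G_{p(t)}}}(\sigma)\,dt+o(1).
\]

\textbf{Step 2: the rotation $g$.} We have
\[
\dot I=\eps^4\sum_l\dot p_l\,\{I,w_l\}(\ee^{-int}Z)+O(\eps^5m(t)),
\]
and $\{I,w_l\}$ has zero average. Lemma \ref{lem:osc} gives $I(t)-I(0)=o(\eps^4)$. Comparing the equations of $g$ and $\Gamma_s$, with $s=\frac32\eps I(0)=\frac32\eps(1+o(1))$, we get
\[
g(2\pi)=\Gamma_s(2\pi)+o(\eps^5)=\Id+\big(\tfrac32\eps\big)^kC_k+o(\eps^k).
\]

\textbf{Step 3: the phase.} The previous steps and \eqref{eq:F} show that
\[
\ee^{i\vartheta(2\pi)}\zeta^1=g(2\pi)\xi(2\pi)=\zeta^0+\eps^kX_F(\sigma)+o(\eps^k).
\]
Then \eqref{eq:phase} implies $\sin\vartheta(2\pi)=O(\eps^k)$, and by \eqref{eq:slow} also $\vartheta(2\pi)=O(\eps^k)$. The lemma follows with $\beta_n=-\eps^{-k}\vartheta(2\pi)$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:reduction}]
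Let $\Phi_n=\eps^{-k}\Scal_n$ and let $\alpha\in T_\sigma\Vcal$ be a unit vector. Since $\omega(i\sigma,\alpha)=-\scalar\sigma\alpha=0$, the three lemmas give
\[
d\Phi_n(\sigma)[\alpha]=\omega\big(X_F(\sigma)+i\beta_n\sigma+o(1),\,\alpha+O(\eps)\big)=dF(\sigma)[\alpha]+o(1).
\]
If $\sigma$ is critical, then $\zeta$ extends to a $2\pi$-periodic solution by Lemma \ref{lem:action}, and $\phi_t(\zeta(t))=\ee^{-int}\sigma+O(\eps)$. We take $x_n(t)=\eps^2x(\phi_t(\zeta(t)))$.
\end{proof}

\section{Classical periodic solutions in dimension \texorpdfstring{$d\ge3$}{at least 3}}\label{sec:space}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $p\in H^1(\R/T\Z;\R^d)$. Then \eqref{eq:kepler} has infinitely many classical $T$-periodic solutions.

More precisely, there are $r<1$, $C>0$ and a set of positive integers of density one such that, for every $n$ in this set, there is a classical $T$-periodic solution $x_n$ with
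\[
\big|n^{2/3}x_n(t)-x^0_n(nt)\big|\le Cn^{-1/3}\qquad\text{for every }t.
\]
Here $x^0_n$ is a solution of the unperturbed problem with minimal period $T$ and eccentricity less than $r$. If $p\in C^2$, or if $\int_0^Tp\neq0$, the set contains all large integers.
\end{theorem}

In view of Proposition \ref{prop:reduction}, we need critical points of $F$ which lie in $\{e<1\}$ and survive small perturbations. We say that $F\in C^1(\Vcal)$ is \emph{persistent} if there is $r<1$ with the following property: whenever $\Phi_n\in C^1(\Vcal_r)$ and $d\Phi_n\to dF$ uniformly on $\Vcal_r$, the function $\Phi_n$ has a critical point for all large $n$. This notion is not affected by adding a constant to $F$, or by multiplying it by a non-zero one.

\subsection{A minimax level on \texorpdfstring{$\Vcal$}{V}}

The projection $a+ib\mapsto a$ makes $\Vcal$ the unit tangent bundle of $\sphere^d$. Let $\Hcal$ be the free homotopy class of maps $\sphere^{d-1}\to\Vcal$ containing the inclusion of a fibre. Since $SO(d+1)$ is connected, $\Hcal$ contains a parametrization of every fibre. For $d\ge3$ the group $\pi_{d-1}(\Vcal)$ is $\Z$ or $\Z_2$, and the fibre generates it \cite[\S25.6]{St}. Hence no map in $\Hcal$ is homotopic to a constant.

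By the minimax principle on a compact manifold (see e.g.\ \cite[Ch.~II]{Str}),
\[
c(F)=\inf_{\gamma\in\Hcal}\max_{\sphere^{d-1}}F\circ\gamma
\]
is a critical value of any $F\in C^1(\Vcal)$.

\begin{lemma}\label{lem:persistent}
Let $d\ge2$ and $F\in C^1(\Vcal)$, and let $c$ be either $\max F$ or $c(F)$. If $F$ has no critical point at level $c$ in $\{e=1\}$, then $F$ is persistent.
\end{lemma}

\begin{proof}
The critical points at level $c$ form a compact set, contained in $\Vcal_{r_0}$ for some $r_0<1$. Take $r\in(r_0,1)$ and a smooth function $\chi$, compactly supported in $\Vcal_r$ and equal to $1$ on $\Vcal_{r_0}$. Let $d\Phi_n\to dF$ uniformly on $\Vcal_r$. Subtracting from $\Phi_n$ a constant on each component of $\Vcal_r$, we may assume that
\[
F_n=F+\chi(\Phi_n-F)\to F\qquad\text{in }C^1(\Vcal).
\]
The maximum, respectively the minimax level, of $F_n$ tends to $c$. The critical points of $F_n$ at this level can accumulate only at critical points of $F$ at level $c$. For large $n$ they lie in $\Vcal_{r_0}$, where $F_n=\Phi_n$.
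\end{proof}

\subsection{Analysis of the limit function}

Given $q\in\R^d$ and a symmetric positive semidefinite $d\times d$ matrix $M$, we define on $\Vcal$, by means of \eqref{eq:elements},
\[
F_{q,M}=e\scalar qu+3e^2M[u]+(1-e^2)\Psi(u,v),\qquad\Psi(u,v)=\tr M+7M[u]+7M[v].
\]
This function is a polynomial in $(a,b)$. Indeed $eu=\be$, and $\ell^2(M[u]+M[v])=\tr(\Lambda^{\top}M\Lambda)$ with $\Lambda=\hat b\hat a^{\top}-\hat a\hat b^{\top}=\ell(vu^{\top}-uv^{\top})$.

\begin{proposition}\label{prop:FqM}
If $d\ge3$ and $(q,M)\neq(0,0)$, then $F_{q,M}$ is persistent.
\end{proposition}

\begin{proof}
Write $F=F_{q,M}$, and let $\lambda_1\ge\lambda_2\ge0$ be the two largest eigenvalues of $M$. Then
\[
0\le\Psi\le\Psi^*:=\tr M+7\lambda_1+7\lambda_2 .
\]
On $\{e=1\}$ the function $F$ reduces to $f(u)=\scalar qu+3M[u]$, $u\in\sphere^{d-1}$. By Lemma \ref{lem:persistent}, we may assume that $F$ attains its maximum on this set, say $\max F=f(u_*)$. We will show that in this case the level $c(F)$ carries no critical point with $e=1$.

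\textbf{Step 1: $q\ne0$, $|q|\ge10\lambda_1$ and $f(u_*)>\Psi^*$.} Let $v$ maximize $M[v]$ among the unit vectors orthogonal to $u_*$. By the Courant--Fischer formula, $M[v]\ge\lambda_2$. The trace of $M$ on a plane containing $u_*$ and an eigenvector for $\lambda_1$ is at least $\lambda_1$, whence $M[u_*]+M[v]\ge\lambda_1$.

For these $u_*$ and $v$, the function $e\mapsto F$ has its maximum on $[0,1]$ at $e=1$. Its derivative there is non-negative, that is,
\[
\scalar{q}{u_*}\ge2\Psi(u_*,v)-6M[u_*]=2\tr M+8M[u_*]+14M[v].
\]
It follows that $|q|\ge10\lambda_1$. In particular $q\neq0$, since otherwise $M=0$ too. Moreover,
\[
f(u_*)\ge2\tr M+11M[u_*]+14M[v]\ge\Psi^*+\tr M .
\]
This gives $f(u_*)>\Psi^*$ if $M\ne0$. If $M=0$, then $f(u_*)=|q|>0=\Psi^*$.

\textbf{Step 2: $0\le c(F)\le\Psi^*$.} Take a unit vector $u\in\R^d$ orthogonal to $q$. On the fibre $\{a=u\}$ we have $\be=\pm eu$, so that $F=3e^2M[u]+(1-e^2)\Psi\le\Psi^*$. This proves the upper bound.

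Assume now that $F\circ\gamma<0$ for some $\gamma\in\Hcal$. Since $F\ge\scalar q\be$, along $\gamma$ we have
\[
b_0\scalar qa-a_0\scalar qb=\scalar q\be<0 .
\]
Thus the projections of $a$ and $b$ on the plane spanned by $q$ and $\bn$ are linearly independent. We let the remaining components of $a$ and $b$ shrink to zero, applying the Gram--Schmidt process at each stage. This deforms $\gamma$ into a map with values in the orthonormal frames of that plane, which form two circles. Because $d-1\ge2$, such a map is homotopic to a constant, a contradiction.

\textbf{Step 3: the critical values on $\{e=1\}$ lie outside $[0,\Psi^*]$.} At a critical point of $F$ with $e=1$, the vector $u$ is critical for $f$ on $\sphere^{d-1}$. Hence $q+6Mu=\beta u$, with $\beta=\scalar qu+6M[u]$. The component of $q$ orthogonal to $u$ has then length at most $6\lambda_1\le\frac35|q|$, and so $|\scalar qu|\ge\frac45|q|$.

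If $\scalar qu<0$, then $f(u)\le-\frac45|q|+\frac3{10}|q|<0$. If $\scalar qu>0$, then $\beta\ge8\lambda_1$, and for every $u'\in\sphere^{d-1}$
\[
f(u')-f(u)=3M[u'-u]-\frac\beta2|u'-u|^2\le0 .
\]
In this case $f(u)=f(u_*)>\Psi^*$.

By Steps 2 and 3, Lemma \ref{lem:persistent} applies with $c=c(F)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We may assume $T=2\pi$. If $p\equiv0$, the circular motions prove the theorem. Otherwise we check that the function \eqref{eq:F}, restricted to $\Vcal$ and extended by continuity to $\{e=1\}$, is persistent. We use \eqref{eq:parity}.
\begin{itemize}
\item If $k=2$ or $4$, then $F=(\frac32)^k\ell\scalar{v}{C_ku}$. It vanishes on $\{e=1\}$ and has a positive maximum, so Lemma \ref{lem:persistent} applies.
\item If $k=1$ or $3$, then $F=F_{q,0}$ for some $q\ne0$, and Proposition \ref{prop:FqM} applies.
\item If $k=5$, Lemma \ref{lem:G} gives, for some $q\in\R^d$,
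\[
F=-\frac5{16}\tr M-\frac3{16}F_{q,M},\qquad M=\int_0^{2\pi}p(t)p(t)^{\top}dt\neq0 ,
\]
and Proposition \ref{prop:FqM} applies again.
\end{itemize}
Let $r$ be given by persistence. Proposition \ref{prop:reduction} provides $x_n$ for every large $n\in\N_p$, with $x_n^0(s)=x(\ee^{-is}\sigma_n)$ and $\sigma_n\in\Vcal_r$. The solutions $x_n$ never vanish and tend to zero uniformly, so infinitely many of them are distinct. The last claim follows from \eqref{eq:C12} and the definition of $\N_p$.
\end{proof}

When $k=1$, nonlinear terms in the force do not affect the argument.

\begin{corollary}\label{cor:U}
Let $d\ge3$, and let $U(t,x)$ be $T$-periodic in $t$ and $C^\infty$ for small $|x|$. If $\int_0^T\nabla_xU(t,0)\,dt\ne0$, then $\ddot x=-x/|x|^3+\nabla_xU(t,x)$ has infinitely many classical $T$-periodic solutions, accumulating at the origin.
\end{corollary}

\begin{proof}
Let $T=2\pi$ and $p(t)=\nabla_xU(t,0)$, so that $k=1$. The Hamiltonian $H$ acquires the term $-\eps^3U_\eps$, where
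\[
U_\eps=\eps^{-4}\big[U(t,\eps^2x)-U(t,0)-\eps^2\scalar{p(t)}{x}\big]
\]
is bounded on $\mathcal O$ with all its derivatives. In the proof of Proposition \ref{prop:normal} we replace $W$ by $W+\eps^2W_\eps$, where $\{W_\eps,h\}=U_\eps-\overline{U_\eps}$ and $\overline{W_\eps}=0$. We obtain the same expression for $K$, now with $P=-\eps^3\overline{U_\eps}+O(\eps^4)$. As $\overline{U_\eps}$ commutes with $I$, \eqref{eq:etaJ} still holds, and so do Lemmas \ref{lem:twist} and \ref{lem:action}. In the proof of Lemma \ref{lem:displacement} we have $\dot\xi=O(\eps^3)$ and $\dot I=O(\eps^4)$, which suffices for $k=1$. We conclude as before.
\end{proof}

\section{Classical periodic solutions in dimension 2}\label{sec:plane}

The assumption $d\ge3$ was used in Step 2 of Proposition \ref{prop:FqM}. Here we show that it cannot be dropped, although the planar counterexamples are exceptional. We identify $\R^2$ with $\C$.

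\begin{theorem}\label{thm:plane}
Let $d=2$.
\begin{enumerate}
\item If $p$ is a constant with $0<|p|^{3/4}T<2\pi/3$, then the equilibrium $x=p/|p|^{3/2}$ is the only classical $T$-periodic solution of \eqref{eq:kepler}.
\item If $p\in H^1(\R/T\Z;\R^2)$ has zero mean and the closed curve $Q(t)=\int_0^tp$ encloses a non-zero signed area, then there are infinitely many classical $T$-periodic solutions.
\item There are infinitely many classical $T$-periodic solutions for every $p$ in a residual subset of $C^1(\R/T\Z;\R^2)$.
\end{enumerate}
\end{theorem}

The second statement is already proved. Indeed, $k=2$ by \eqref{eq:C12}, and the argument given above for even $k$ holds for every $d\ge2$.

For the other two we use the Levi-Civita variables $x=z^2$, $dt=|z|^2d\tau$, where from now on $z=z_1+iz_2\in\C$ and $\bar z$ is its conjugate. With $h=\frac12|\dot x|^2-1/|x|$ and $'=d/d\tau$, equation \eqref{eq:kepler} becomes
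\begin{equation}\label{eq:LC}
z''=\tfrac12hz+\tfrac12|z|^2\bar z\,p(t),\qquad h'=2\scalar{p(t)}{zz'},\qquad t'=|z|^2,
\end{equation}
on the invariant five-dimensional manifold $\Sigma=\{(z,z',h,t):2|z'|^2-h|z|^2=1\}$.

\subsection{A force with only one classical periodic solution}

\begin{proof}[Proof of Theorem \ref{thm:plane}, part 1]
After a rotation, $p=\kappa>0$. Let $x$ be a classical $T$-periodic solution. Suppose first that $x$ is real. It cannot be negative, since then $\ddot x>0$. Evaluating $\ddot x=\kappa-x^{-2}$ at the maximum and at the minimum, we find $x\equiv\kappa^{-1/2}$.

Suppose now that $x$ is not real, so that $A_j=\max|z_j|>0$ for $j=1,2$. We will prove that $\kappa^{3/4}T\ge2\pi/3$. There is $L>0$ with
\[
z(\tau+L)=\pm z(\tau),\qquad T=\int_0^L|z|^2d\tau .
\]
The quantity $E=h-\kappa(z_1^2-z_2^2)$ is constant, and \eqref{eq:LC} separates:
\[
z_1''=\big(\tfrac E2+\kappa z_1^2\big)z_1,\qquad z_2''=\big(\tfrac E2-\kappa z_2^2\big)z_2 .
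\]
At a maximum point of $|z_1|$ we get $E/2+\kappa A_1^2\le0$. Thus we can define $0\le\nu_1<\nu<\nu_2$ by
\[
\nu^2=-E/2,\qquad\nu_1^2=\nu^2-\kappa A_1^2,\qquad\nu_2^2=\nu^2+\kappa A_2^2 .
\]
Each $|z_j|$ is concave wherever $z_j\neq0$. In particular $z_2$ has zeros, and if $z_1$ has none, then it is constant and $\nu_1=0$.

Let $N_j$ be the number of zeros of $z_j$ in $[0,L)$. They are simple, so $N_1\equiv N_2\pmod 2$. Sturm's comparison theorem gives
\[
\nu_1L\le\pi N_1\le\nu L<\pi N_2\le\nu_2L ,
\]
and therefore $(\nu_2-\nu_1)L\ge2\pi$. By conservation of the energy of each oscillator, $|z_j|$ reaches $A_j$ between any two consecutive zeros. Concavity then yields $\int_0^Lz_j^2\ge LA_j^2/3$, and
\[
T\ge\frac L3(A_1^2+A_2^2)=\frac{L(\nu_2^2-\nu_1^2)}{3\kappa}\ge\frac{2\pi\nu_2}{3\kappa}.
\]
Finally, the equation of $\Sigma$ reads
\[
1=\big(2z_1'^2+2\nu^2z_1^2-\kappa z_1^4\big)+\big(2z_2'^2+2\nu^2z_2^2+\kappa z_2^4\big).
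\]
Both brackets are constant. Evaluating each of them where $|z_j|=A_j$, we obtain $\kappa=\nu_2^4-\nu_1^4$. Hence $\nu_2\ge\kappa^{1/4}$ and $T\ge\frac{2\pi}3\kappa^{-3/4}$.
\end{proof}

\subsection{Generic forces}

Let $\mathcal P=C^1(\R/T\Z;\C)$, let $\varphi_p^\tau$ be the local flow of \eqref{eq:LC} on $\Sigma$, and let $\mathcal R(z,z',h,t)=(-z,-z',h,t+T)$. We rely on \cite[Theorem 5.1 and Lemma 5.8]{BOV}. For every $p\in\mathcal P$ these results give infinitely many generalized $T$-periodic solutions $x=z^2$, where $z$ is a $C^3$ function of $\tau$ with isolated zeros, and $(z,z')$ changes sign after one period. Since $h$ is continuous, the corresponding curve $(z,z',h,t)$ solves \eqref{eq:LC} also across collisions. Thus, for some $L>0$, each point $s$ of this curve satisfies $\varphi_p^L(s)=\mathcal Rs$.

\begin{proof}[Proof of Theorem \ref{thm:plane}, part 3]
The set $\Sigma_0=\Sigma\cap\{z=0\}$ is a three-dimensional manifold. By the result just recalled, it suffices to prove that
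\[
\mathcal Z=\{(p,s,L)\in\mathcal P\times\Sigma_0\times(0,\infty):\varphi_p^L(s)=\mathcal Rs\}
\]
has a meagre projection on $\mathcal P$. The map $(p,s,L)\mapsto\varphi^L_p(s)$ is $C^1$ on its open domain. We claim that, at each point of $\mathcal Z$, its partial derivative with respect to $(p,L)$ is onto the tangent space of $\Sigma$.

Along the orbit, $t$ increases strictly from some $t_0$ to $t_0+T$. Choose an interval $[t_1,t_2]\subset(t_0,t_0+T)$ without collisions. Near the corresponding arc, $(x,\dot x,t)$ are local coordinates on $\Sigma$. Let $\ddot\xi=A(t)\xi$ be the linearization of \eqref{eq:kepler} on $[t_1,t_2]$ and let $\xi$ be any of its solutions. Take a smooth function $\chi$, equal to $0$ near $t_1$ and to $1$ near $t_2$, and consider the variation
\[
\delta p=\ddot\chi\,\xi+2\dot\chi\,\dot\xi\quad\text{on }[t_1,t_2],
\]
extended by zero and by periodicity to an element of $\mathcal P$. It produces the variation $\chi\xi$ of $x$, so it moves the intersection of the orbit with $\{t=t_2\}$ by $(\xi(t_2),\dot\xi(t_2))$, which is arbitrary. These vectors, together with the direction of the flow, span the tangent space of $\Sigma$. The rest of the orbit does not meet the support of $\delta p$, and a variation of $L$ gives the direction of the flow. The claim follows.

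Consequently $\mathcal Z$ is a separable $C^1$ submanifold of codimension $5$, and its projection on $\mathcal P$ is a Fredholm map of index $4-5=-1$. Such a map has no regular points, so its range is meagre by the Sard--Smale theorem \cite{Sm}.
\end{proof}

\appendix
\section{Some auxiliary results}

\subsection{Proof of Lemma \ref{lem:G}}\label{app:G}

Let $f=\scalar qx$, $W=\scalar qw$, $q_u=\scalar qu$ and $q_v=\scalar qv$. In this subsection a dot denotes the derivative along the unperturbed flow. Since $\overline{\{\bar f,W\}}=\{\bar f,\bar W\}=0$, we have $2\overline{G_q}=\overline{\{f,W\}}$.

From $\be=2hx+x/|x|-\scalar xyy$ we obtain
\[
\frac d{dt}\big(2|x|^2y-\scalar xyx\big)=4hx-3\be=4h(x-\bar x).
\]
Therefore $W=W^0-\overline{W^0}$, where $W^0=(2|x|^2\scalar qy-\scalar xyf)/(4h)$, and
\begin{equation}\label{eq:split}
2\overline{G_q}=\overline{\{f,W^0\}}+\{\overline{W^0},\bar f\}.
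\end{equation}

We start with the first term. At $I=1$, that is $h=-\frac12$,
\[
\{f,W^0\}=\scalar{q}{\nabla_yW^0}=2\dot fW^0-|x|^2|q|^2+\tfrac12f^2 ,
\]
and integration by parts gives $\overline{\dot fW^0}=\bar f^{\,2}-\overline{f^2}$. Using \eqref{eq:xy} and $d\theta=(1-e\cos\psi)\,d\psi$, we find
\[
\bar f=-\tfrac32eq_u,\qquad\overline{f^2}=\big(\tfrac12+2e^2\big)q_u^2+\tfrac12\ell^2q_v^2,\qquad\overline{|x|^2}=1+\tfrac32e^2 .
\]
Hence
\begin{equation}\label{eq:first}
\overline{\{f,W^0\}}=\big(\tfrac32e^2-\tfrac34\big)q_u^2-\tfrac34\ell^2q_v^2-\big(1+\tfrac32e^2\big)|q|^2 .
\end{equation}

We turn to the second term. The derivative of $|x|^2x$ has zero average, so
\[
\overline{|x|^2y}=-2\,\overline{\scalar xyx}=-I^3e\ell\,v .
\]
Let $\Pi=aa^{\top}+bb^{\top}$ be the projection on the plane spanned by $u$ and $\ell v+e\bn$. Then
\[
\overline{W^0}=\tfrac54I^5e\ell q_v=\tfrac54I^5\scalar{q}{\Pi\bn},\qquad\bar f=-\tfrac32I\mu_q .
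\]
The functions $\Pi$ and $\mu_q$ commute with $I$, and $\{\Pi,\mu_q\}=B_q\Pi-\Pi B_q$. Since $B_qq=|q|^2\bn$ and $B_q\bn=-q$, at $I=1$ we get
\begin{equation}\label{eq:second}
\{\overline{W^0},\bar f\}=-\tfrac{15}8\big(\Pi[q]-|q|^2\Pi[\bn]\big)=-\tfrac{15}8\big(q_u^2+\ell^2q_v^2-e^2|q|^2\big).
\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:split},
\[
2\overline{G_q}=-\tfrac18\big[(5+3\ell^2)|q|^2+(9e^2+21\ell^2)q_u^2+21\ell^2q_v^2\big],
\]
which is the desired formula.\qed

\subsection{A uniform Riemann--Lebesgue lemma}

\begin{lemma}\label{lem:osc}
Let $\varphi\in L^1(0,2\pi)$ and $C_0>0$. Consider the continuous vector functions $A(s,t)$ on $\R\times[0,2\pi]$ which are $2\pi$-periodic with zero mean in $s$ and satisfy
\[
|A|\le C_0,\qquad|A(s,t')-A(s,t)|\le C_0\int_t^{t'}m\quad\text{for }t<t'.
\]
Then $\int_0^\tau A(nt,t)\varphi(t)\,dt\to0$ as $n\to\infty$, uniformly with respect to $A$ and $\tau\in[0,2\pi]$.
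\end{lemma}

\begin{proof}
Since $|A|\le C_0$, by density we may assume that $\varphi\in C^1([0,2\pi])$. Let $t_j=2\pi j/n$. On $[t_j,t_{j+1}]$ the function $A(nt,t_j)\varphi(t_j)$ has zero integral, and it differs from the integrand by at most $C\int_{t_j}^{t_{j+1}}m$. Summing over $j$, and bounding the integrand on the last incomplete interval, we see that the integral is $O(1/n)$, with a constant depending only on $C_0$, $\varphi$ and $\|m\|_{L^1}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} A.~Ambrosetti and V.~Coti Zelati. Perturbation of Hamiltonian systems with Keplerian potentials. \emph{Math. Z.}, 201:227--242, 1989.

\bibitem{AHOU} P.~Amster, J.~Haddad, R.~Ortega, and A.~J. Ure\~na. Periodic motions in forced problems of Kepler type. \emph{NoDEA Nonlinear Differential Equations Appl.}, 18:649--657, 2011.

\bibitem{BOV} V.~Barutello, R.~Ortega, and G.~Verzini. Regularized variational principles for the perturbed Kepler problem. \emph{Adv. Math.}, 383, 2021. Numbering as in arXiv:2003.09383.

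\bibitem{BL} G.~D. Birkhoff and D.~C. Lewis. On the periodic motions near a given periodic motion of a dynamical system. \emph{Ann. Mat. Pura Appl.}, 12:117--133, 1934.

\bibitem{BDP} A.~Boscaggin, W.~Dambrosio, and D.~Papini. Periodic solutions to a forced Kepler problem in the plane. \emph{Proc. Amer. Math. Soc.}, 148:301--314, 2020.

\bibitem{BO} A.~Boscaggin and R.~Ortega. Periodic solutions of a perturbed Kepler problem in the plane: from existence to stability. \emph{J. Differential Equations}, 261:2528--2551, 2016.

\bibitem{BOZ} A.~Boscaggin, R.~Ortega, and L.~Zhao. Periodic solutions and regularization of a Kepler problem with time-dependent perturbation. \emph{Trans. Amer. Math. Soc.}, 372:677--703, 2019.

\bibitem{FTT} A.~Fonda, R.~Toader, and P.~J. Torres. Periodic motions in a gravitational central field with a rotating external force. \emph{Celestial Mech. Dynam. Astronom.}, 113:335--342, 2012.

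\bibitem{HL} G.~Heckman and T.~de Laat. On the regularization of the Kepler problem. \emph{J. Symplectic Geom.}, 10:463--473, 2012.

\bibitem{LS} T.~Ligon and M.~Schaaf. On the global symmetry of the classical Kepler problem. \emph{Rep. Math. Phys.}, 9:281--300, 1976.

\bibitem{Mo} J.~Moser. Regularization of Kepler's problem and the averaging method on a manifold. \emph{Comm. Pure Appl. Math.}, 23:609--636, 1970.

\bibitem{Or} R.~Ortega. Linear motions in a periodically forced Kepler problem. \emph{Port. Math.}, 68:149--176, 2011.

\bibitem{Pa} W.~Pauli. \"Uber das Wasserstoffspektrum vom Standpunkt der neuen Quantenmechanik. \emph{Z. Phys.}, 36:336--363, 1926.

\bibitem{ST} E.~Serra and S.~Terracini. Noncollision solutions to some singular minimization problems with Keplerian-like potentials. \emph{Nonlinear Anal.}, 22:45--62, 1994.

\bibitem{Sm} S.~Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.}, 87:861--866, 1965.

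\bibitem{So} E.~A. Solov'ev. Second-order perturbation theory for a hydrogen atom in crossed electric and magnetic fields. \emph{Sov. Phys. JETP}, 58:63, 1983.

\bibitem{St} N.~Steenrod. \emph{The Topology of Fibre Bundles}. Princeton University Press, 1951.

\bibitem{Str} M.~Struwe. \emph{Variational Methods}. Springer, fourth edition, 2008.

\bibitem{We} A.~Weinstein. Normal modes for nonlinear Hamiltonian systems. \emph{Invent. Math.}, 20:47--57, 1973.

\bibitem{Zh} L.~Zhao. Generalized periodic orbits of time-periodically forced Kepler problem accumulating the center and of circular and elliptic restricted three-body problems. arXiv:2010.15253, 2020.
\end{thebibliography}

\end{document}
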